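\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\tr}{tr}

\title[Simple length spectra]{On simple length spectra of hyperbolic surfaces of infinite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The simple length spectrum of a hyperbolic surface is the list of lengths of its simple closed geodesics, with multiplicities. We show that among surfaces with discrete length spectrum, this list does not determine the metric, even locally and even when the full length spectrum is also given. Every orientable surface of infinite type carries a Cantor set of pairwise non-isometric hyperbolic structures which have the same discrete length spectrum and the same simple length spectrum. This set lies in a single quasiconformal Teichm\"uller space, where its diameter can be made arbitrarily small. In the case of a surface with infinite genus or with uncountably many ends, we can also match the lengths of the geodesics with exactly $j$ self-intersections, for every $j$ below any given bound. In that case we show that these spectra do not determine the topological type either.
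\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

This paper is about the extent to which a hyperbolic surface is determined by the unmarked lengths of its simple closed geodesics. Our results are for surfaces of infinite topological type. We first recall the situation for closed surfaces.

The \emph{length spectrum} of a hyperbolic surface is the list of lengths of its closed geodesics, with multiplicities. The \emph{simple length spectrum} is the corresponding list for the simple ones. Vign\'eras \cite{Vigneras} and Sunada \cite{Sunada} constructed non-isometric closed surfaces with the same length spectrum. McKean \cite{McKean} showed that such families are finite, and Wolpert \cite{Wolpert} showed that a generic closed surface is determined by its length spectrum. McShane and Parlier \cite{MP} asked whether the simple length spectrum determines the surface. Baik, Choi and Kim \cite{BCK} proved that it does so generically. Sunada's method is poorly suited to this question, because the correspondence between geodesics that it provides need not preserve simplicity; see Maungchang \cite{Maungchang}.

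For surfaces of infinite type, the natural class in which to ask these questions consists of the surfaces with \emph{discrete length spectrum}, that is, with finitely many closed geodesics below any given length. Basmajian and Kim \cite{BK} showed that such structures exist on every surface of infinite type. Fanoni \cite{Fanoni} constructed uncountable isospectral families in infinite genus, with non-discrete spectra. Fanoni and Fisac \cite{FF} constructed arbitrarily large finite isospectral families with discrete spectrum on surfaces without planar ends. They showed that Sunada's method cannot give an infinite one, and they asked whether another method can. These constructions concern only the full length spectrum. We know of no earlier example of two non-isometric hyperbolic surfaces with discrete length spectra and the same \emph{simple} length spectrum.

In the statements below, surfaces are connected, orientable and without boundary, and hyperbolic structures are complete and of the first kind. We denote by $\mathcal T_{qc}(X)$ the quasiconformal Teichm\"uller space with basepoint $X$, equipped with the Teichm\"uller metric. Our main result is the following.

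\begin{theorem}\label{th:simple}
Let $\Sigma$ be any surface of infinite type and let $\epsilon>0$. There exist a hyperbolic structure $X$ on $\Sigma$ with discrete length spectrum and a Cantor set $\mathcal K\subset\mathcal T_{qc}(X)$ of diameter at most $\epsilon$, containing $X$, whose points are pairwise non-isometric and all have the same simple length spectrum and the same length spectrum.
\end{theorem}

Thus the two spectra together fail to determine the structure even locally in Teichm\"uller space. There is no assumption on the topology; for instance, $\Sigma$ may be the plane with a discrete infinite set removed. The geometry can also be prescribed on an arbitrarily large subsurface of finite type (Theorem \ref{th:main}). In particular, the answer to the question of \cite{FF} is positive.

We note that the Cantor set cannot be replaced by an arc. The length functions are continuous on $\mathcal T_{qc}(X)$ and they separate points. On a family with a given discrete spectrum they take values in a discrete set, so such a family is totally disconnected.

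For most topological types we can match finer spectra. Given $k\geq1$, we say that two hyperbolic surfaces are \emph{$k$-isospectral} if they have the same length spectrum and if, for each $j<k$, the closed geodesics with exactly $j$ self-intersections have the same lengths, with multiplicities, on the two surfaces. The surfaces in Theorem \ref{th:simple} are $1$-isospectral.

\begin{theorem}\label{th:k}
Suppose that $\Sigma$ has infinite genus or uncountably many ends. Then for every $k\geq 1$ the family in Theorem \ref{th:simple} can be chosen to be $k$-isospectral.
\end{theorem}

The same method applies to surfaces which are not homeomorphic (Section \ref{s:topology}).

\begin{theorem}\label{th:topology}
Let $\Sigma^1,\dots,\Sigma^p$ be surfaces, each with infinite genus or uncountably many ends, and let $k\geq1$. Then $\Sigma^1,\dots,\Sigma^p$ carry $k$-isospectral hyperbolic structures with discrete length spectrum.
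\end{theorem}

For example, these spectra need not distinguish a surface of genus zero from one of infinite genus.

We build the members of the family simultaneously, along an exhaustion of $\Sigma$. We look at the smallest length where their spectra differ, and we attach new pieces which reduce that difference and create new differences only at larger lengths. The main point is to change the multiplicity of a non-simple geodesic without disturbing the shorter simple geodesics that come with it. This is done in Section \ref{s:correct} by exact cancellations among several nearly isometric pieces.

We use three ideas from elsewhere. The cancellations come from the classical construction of two finite planar sets with the same projections in finitely many directions \cite{Lorentz}. The pieces are kept apart by inserting strips, as in \cite{Thurston,PT}. Completeness is obtained by a choice of twists, as in the work of Basmajian and \v{S}ari\'c \cite{BS}.

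The method needs infinitely many pieces, and it says nothing about the question of McShane and Parlier for closed surfaces. We do not know whether Theorem \ref{th:k} holds for the remaining topological types, or for all self-intersection numbers at once.

\section{The spectra and the Teichm\"uller space}\label{s:definitions}

We collect here the definitions and the standard facts that we use. A general reference is \cite{Buser}.

A surface is of \emph{finite type} if it is a compact surface with finitely many interior points, called punctures, removed. A hyperbolic metric on such a surface always has geodesic boundary and a cusp at each puncture. We regard metrics as path metrics on a fixed topological surface. Two hyperbolic metrics on adjacent subsurfaces then define a hyperbolic metric on the union as soon as they agree on the common boundary curves.

Two metrics on the same surface are \emph{$\eta$-close} if they induce the same metric on the boundary and the identity map is $(1+\eta)$-bi-Lipschitz between them. The space $\mathcal T_{qc}(X)$ consists of the isotopy classes of structures for which the identity map from $X$ is homotopic to a quasiconformal map. The distance between two points is half the logarithm of the least dilatation of such a map between them. Two $\eta$-close structures are therefore at distance at most $\eta$.

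Closed geodesics are primitive and unoriented, and boundary curves are counted among them. The self-intersection number $i(\gamma)$ is the least number of double points of a generic curve homotopic to $\gamma$. We fix $k\geq1$ and we set, for $t>0$ and $0\leq j\leq k$,
\[
m_X(t,j)=\#\{\gamma \mid l_X(\gamma)=t,\ \min(i(\gamma),k)=j\}.
\]
Two surfaces $X,Y$ with discrete length spectra are $k$-isospectral exactly when $m_X=m_Y$. For a disconnected surface, $m_X$ is the sum over the components.

The \emph{trace} of a closed geodesic of length $t$ is $2\cosh(t/2)$. If $a$, $b$ and $ab$ are matrices in $\mathrm{SL}_2(\mathbb R)$ representing the three holes of a hyperbolic pair of pants, then
\begin{equation}\label{eq:sign}
\tr (a)\,\tr (b)\,\tr (ab)<0.
\end{equation}

A small change of Fenchel--Nielsen coordinates which keeps the boundary lengths is realized by an $\eta$-close metric with $\eta$ small. We use this in the following form, obtained by changing only the coordinates that belong to $Q$ and to its boundary.

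\begin{lemma}\label{lem:close}
Let $Y$ be a hyperbolic metric on a surface $W$ of finite type, let $Q$ be a subsurface with geodesic boundary in the interior of $W$, and let $\eta>0$. Every marked hyperbolic structure on $Q$ sufficiently near to $Y|_Q$ is induced, on the subsurface with geodesic boundary isotopic to $Q$, by a metric on $W$ which is $\eta$-close to $Y$.
\end{lemma}

Finally, we associate to a surface $\Sigma$ of infinite type a model surface $W$, according to three cases.
\begin{itemize}
\item[(A)] $\Sigma$ has infinite genus. Then $W$ has genus two and one boundary curve.
\item[(B)] $\Sigma$ has finite genus and uncountably many ends. Then $W$ is a sphere with six boundary curves.
\item[(C)] $\Sigma$ has finite genus and countably many ends. Then $W$ is a disc with four punctures.
\end{itemize}
In Case (C), the space of ends is infinite, countable and compact. It has infinitely many isolated points, so $\Sigma$ has infinitely many punctures. \emph{In Case (C) we always take $k=1$.}

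\section{On extending a subsurface without creating short geodesics}\label{s:extend}

\begin{lemma}\label{lem:strips}
Let $F$ be a connected surface of finite type with negative Euler characteristic and with boundary curves $c_0,c_1,\dots,c_q$, where $q\geq 0$. Let $L>0$ and let lengths be prescribed for $c_1,\dots,c_q$. There is a hyperbolic metric on $F$ with these lengths in which the following have length at least $L$:
\begin{enumerate}
\item every closed geodesic other than $c_1,\dots,c_q$;
\item every geodesic arc with endpoints on $c_1\cup\dots\cup c_q$ which is not contained in the boundary.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with any hyperbolic metric having the prescribed lengths. Take a maximal system of disjoint simple geodesic arcs orthogonal to $c_0$ at both ends. It cuts $F$ into discs, once-punctured discs, and annuli around $c_1,\dots,c_q$. Attach a funnel along $c_0$ and extend the arcs to disjoint complete geodesics. Cut along each of these geodesics and insert a strip, that is, the region of the hyperbolic plane between two geodesics at distance $L$.

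The new surface is complete, and $c_1,\dots,c_q$ keep their lengths. A closed geodesic as in (1), or an arc as in (2), cannot stay in one of the discs, punctured discs or annuli. It therefore enters a strip, and it has to leave that strip by the opposite side. So its length is at least $L$. Every curve homotopic to $c_0$ also crosses a strip, so the corresponding end is still a funnel. We remove this funnel.
\end{proof}

We say that a connected essential subsurface $S\subset\Sigma$ of finite type is \emph{admissible} if it has negative Euler characteristic and every component of its complement has infinite type. Every subsurface of finite type lies in an admissible one, since complementary components of finite type can be absorbed.

\begin{lemma}\label{lem:topology}
Let $S$ be admissible, let $K\subset\Sigma$ be compact and let $r\geq0$. There exist a union $T$ of $r$ disjoint essential copies of $W$ in $\Sigma\setminus S$ and an admissible subsurface $S'$ whose interior contains $S\cup T\cup K$, such that every component of the closure $F$ of $S'\setminus(S\cup T)$ has negative Euler characteristic and contains a boundary curve of $S'$.
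\end{lemma}

\begin{proof}
We first choose $T$ so that all the components of $\Sigma\setminus(S\cup T)$ have infinite type. In Cases (A) and (C), some component of $\Sigma\setminus S$ has infinite genus, respectively infinitely many punctures, and we take any $r$ disjoint copies of $W$ in it. In Case (B), some component has infinitely many non-isolated ends. Choose $5r+1$ of them, with disjoint neighborhoods each bounded by one curve. Join $5r$ of these curves, five at a time, by disjoint trees of arcs, and take regular neighborhoods. This gives $r$ copies of $W$.

In each of the finitely many components $E$ of the complement of $S\cup T$, choose a connected essential subsurface of finite type and negative Euler characteristic containing $\partial E$. Take $S'$ to contain these subsurfaces as well. Each component of $F$ contains one of them. It also contains a boundary curve of $S'$, since otherwise it would be all of $E$.
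\end{proof}

\begin{proposition}\label{prop:extend}
Let $S,T,S',F$ be as in Lemma \ref{lem:topology}. Fix a metric on $\partial S\cup\partial T$, a point $x\in\partial S$ and a number $L>0$. There is a hyperbolic metric on $F$ which induces the given metric on $\partial S\cup\partial T$ and has the following properties.
\begin{enumerate}
\item Take any hyperbolic metric on $S\cup T$ inducing the given boundary metric. In the resulting metric on $S'$, every closed geodesic not contained in $S\cup T$, and every geodesic loop based in $S$ and not contained in $S$, has length at least $L$. This remains true after any twist along $\partial S$.
\item The universal cover of the component of $F$ containing $x$ contains a half-disc of radius $1/2$ centered at a lift of $x$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:strips} to each component of $F$, taking for $c_0$ a boundary curve of $S'$ and prescribing the length $L$ for the other boundary curves of $S'$. A geodesic as in (1) is either a closed geodesic of $F$ outside $\partial S\cup\partial T$, or it contains an arc as in Lemma \ref{lem:strips}(2). This proves (1), whatever twists are used in the gluing.

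For (2), let $g$ be a boundary line of the universal cover lying over the curve that contains $x$. For each other boundary line $g'$, the set of points of $g$ at distance less than $1/2$ from $g'$ is open and bounded. These sets are pairwise disjoint. Indeed, since $\sinh(1/2)<1$, the half-plane cut off by $g'$ is seen from such a point under an angle greater than $\pi/2$, and all these half-planes are disjoint and lie on one side of $g$. As $g$ is connected, some point of $g$ lies in none of the sets. We choose the twist so that this point is glued to $x$.
\end{proof}

\begin{lemma}\label{lem:complete}
Let $S_0\subset S_1\subset\cdots$ be an exhaustion of $\Sigma$ with compatible hyperbolic metrics, and let $o\in S_0$. Suppose that each $S_n$ is obtained from $S_{n-1}$ as in Proposition \ref{prop:extend}, with $x$ a point of $\partial S_{n-1}$ nearest to $o$. Then the metric on $\Sigma$ is complete and of the first kind.
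\end{lemma}

\begin{proof}
The universal covers of the $S_n$ form an increasing sequence of convex subsets $C_n$ of the hyperbolic plane, containing a fixed lift $\tilde o$ of $o$. The closure of $C_n\setminus C_{n-1}$ contains a half-disc of radius $1/2$ whose center is at distance $d(o,\partial S_{n-1})$ from $\tilde o$. These half-discs have the same area and disjoint interiors, so $d(o,\partial S_n)\to\infty$. Hence the metric is complete. Every $S_n$ lies in the convex core, which is therefore the whole surface.
\end{proof}

\section{On correcting a single multiplicity}\label{s:correct}

In this section we construct the pieces that are attached in order to correct the spectra.

\begin{proposition}\label{prop:correct}
In each of Cases (A), (B) and (C), there are an integer $r$ and a number $l_*\geq 2$, depending only on the case and on $k$, with the following property. For every $\epsilon>0$ there is a function $c:[l_*,\infty)\to(0,1/2]$, bounded away from zero on bounded sets, such that for all $l\geq l_*$ and $0\leq j\leq k$ there are hyperbolic metrics $U,V$ on the disjoint union of $r$ copies of $W$ satisfying:
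\begin{enumerate}
\item $U$ and $V$ are $(\epsilon/l)$-close;
\item all closed geodesics of $U$ and of $V$ have length at least $\sqrt l/2$;
\item on the pairs $(t,i)$ with $t<l+c(l)$, the function $m_U-m_V$ equals $1$ at $(l,j)$ and $0$ elsewhere.
\end{enumerate}
In Cases (A) and (B) we can take the same $r$, $l_*$ and $c$, and the same values of $m_U$ and $m_V$ on the pairs with $t<l+c(l)$.
\end{proposition}

\begin{proof}
It suffices to fix $j$ and a large number $l_0$, and to do the construction for all $l$ in a small neighborhood of $l_0$, with $c$ constant. We then cover $[l_*,\infty)$ by a locally finite family of such neighborhoods.

We shall work inside a subsurface $Q$ of each copy of $W$. In Case (A), $Q$ is a pair of pants whose complement is a sphere with four boundary curves, one of which is $\partial W$. In Case (B), $Q$ is a pair of pants whose complement consists of three pairs of pants. In Case (C), $Q$ is a disc with two or three punctures. Every complementary component of $Q$ has negative Euler characteristic and contains a boundary curve of $W$. By Lemma \ref{lem:strips}, a given \emph{base structure} on $Q$ extends to $W$ so that all closed geodesics not contained in $Q$ have length at least $4l_0$. By Lemma \ref{lem:close}, structures near the base structure extend to metrics on $W$ which are as close to each other as we wish, and in which those geodesics have length at least $2l_0$.

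It is therefore enough to find structures $U_1,\dots,U_r$ and $V_1,\dots,V_r$ on such subsurfaces which satisfy (2) and (3), where $U_i$ and $V_i$ are both near a base structure depending only on $l_0$, $j$ and $i$. Our structures will depend on $l$ and on a parameter $h>0$, and will tend to the base structures as $l\to l_0$ and $h\to0$. We fix $h$ small and then take $l$ near $l_0$. We write $\tau=2\cosh(l/2)$.

\medskip
\noindent\textbf{Cases (A) and (B).}
Set $\theta=\sqrt{l_0}/2$. Let $Q(x,y)$ be the pair of pants whose boundary curves $a$, $b$, $ab$ have traces $2\cosh\theta$, $x$, $y$. By \eqref{eq:sign} we can choose matrices with $\tr a=2\cosh\theta$, $\tr b=x$ and $\tr ab=-y$. With $s_n=\sinh(n\theta)/\sinh\theta$, we have $a^n=s_na-s_{n-1}I$. Thus, for $n\in\mathbb Z$, the trace of the geodesic $a^nb$ is the linear form
\[
f_n(x,y)=|s_{n-1}|\,x+|s_n|\,y.
\]
No two of these forms are proportional, because $s_ns_{n-1}\geq 0$ and $|s_ns_{m-1}-s_ms_{n-1}|=|s_{n-m}|$. We recall that $a^{-j}b$, the figure-eight curve with one of its loops run through $j$ times, has self-intersection number $j$. For $j=0$ it is the simple curve $b$.

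Let $p(l)$ be the point of the diagonal $x=y$ at which $f_{-j}=\tau$. The base structure is $Q(p(l_0))$. Its boundary curves $b$ and $ab$ have length $l_0-O(k\sqrt{l_0})$, which is more than $2l_0/3$ if $l_*$ is large.

We list the short geodesics of the base structure. Let $\delta$ be the seam joining $b$ to $ab$. A closed geodesic disjoint from $\delta$ is $a$. One that meets $\delta$ exactly once is $a^nb$ for a unique $n$. Just before and just after meeting $\delta$, a geodesic crosses a right-angled hexagon between $\delta$ and another seam. The distance between these two seams is half the length of $b$ or of $ab$. Hence a geodesic that meets $\delta$ exactly $q$ times has length at least $2ql_0/3$. This gives (2), and it shows that the geodesics with $q\geq2$ are longer than $l_0+2$. Moreover, $s_{m+1}\geq e^\theta s_m$ for $m\geq0$. For $n\notin[-k,k+1]$ we thus have $f_n\geq e^\theta f_{-j}$ on the diagonal, so $a^nb$ is also longer than $l_0+2$. Consequently, near the base structure, all geodesics of length at most $l_0+1$ are among $a$ and the $a^nb$ with $-k\leq n\leq k+1$.

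Let $J=\{-k,\dots,k+1\}\setminus\{-j\}$. For $n\in J$, let $e_n\in\mathbb R^2$ be the vector with
\[
f_n(e_n)=0,\qquad f_{-j}(e_n)=h.
\]
For $I\subset J$, set $Q_I=Q\bigl(p(l)+\sum_{n\in I}e_n\bigr)$. We take for the $U_i$ the $Q_I$ with $|I|$ even, and for the $V_i$ those with $|I|$ odd. Thus $r=4^k$.

The curve $a$ has the same length in all the $Q_I$. For $n\in J$, adding $n$ to $I$ or removing it changes the parity of $|I|$ and does not change the length of $a^nb$. So these curves contribute nothing to $m_U-m_V$. The curve $a^{-j}b$ has trace $\tau+|I|h$ in $Q_I$. It contributes $1$ at $(l,j)$, from $I=\emptyset$, and all its other contributions are at traces at least $\tau+h$. This proves (3). The pairs of pants are the same in the two cases, which gives the last assertion of the proposition.

\medskip
\noindent\textbf{Case (C).}
Here $j$ is $0$ or $1$, and we take $r=4$. To a nonzero vector $v_i\in\mathbb R^2$ we associate the parabolic matrix $P_i$ given by $P_iw=w+\det(w,v_i)v_i$. Set $\lambda_{ij}=|\det(v_i,v_j)|$. Since $P_i^n=I+n(P_i-I)$, expanding the products gives
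\begin{align}
\tr(P_1^aP_2^b)&=2-ab\,\lambda_{12}^2,\label{eq:two}\\
\tr(P_1^aP_2^bP_3^d)&=2-ab\,\lambda_{12}^2-bd\,\lambda_{23}^2-da\,\lambda_{31}^2\pm abd\,\lambda_{12}\lambda_{23}\lambda_{31}.\label{eq:three}
\end{align}
The sign in \eqref{eq:three} is reversed when the cyclic order of the factors is reversed. We number the vectors so that it is $+$ for the order written.

Take two orthogonal vectors, or three vectors at angles $2\pi/3$, of the same large norm $\nu$, and let $\lambda$ be the common value of the $\lambda_{ij}$. After conjugation by a rotation, $P_i$ acts on the upper half-plane by $z\mapsto z\pm\nu^2$. Its nonzero powers send the complement of the half-plane $D_i=\{|z|\geq\nu^2/2\}$ into $D_i$. The $D_i$ are at mutual distance $2\log\lambda+O(1)$. By the ping-pong argument, the $P_i$ freely generate a discrete group, whose convex core is a disc with two, respectively three, cusps. This remains true when the vectors are slightly moved. The axis of a cyclically reduced word with $q\geq2$ syllables crosses, in each period, $q$ translates of the region between the $D_i$. Its trace is therefore at least $(\lambda/C)^q$, for an absolute constant $C$.

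Let $Q(x)$ be the disc with two cusps whose boundary has trace $x$, so that $\lambda^2=x+2$. By \eqref{eq:two} and the last estimate, for large $x$ it has exactly two closed geodesics of trace less than $2x$. They are the boundary $P_1P_2$, and the figure-eight curve $P_1P_2^{-1}$, of trace $x+4$.

If $j=0$, we take $U_1=Q(\tau)$, and we take all the other $U_i$ and all the $V_i$ equal to $Q(\tau+h)$, with $h<1$. Properties (2) and (3) follow.

Suppose now that $j=1$. Let $R(\lambda_{12},\lambda_{23},\lambda_{31})$ be the disc with three cusps. Its boundary is the product of $P_1,P_2,P_3$ in one of the two cyclic orders. Applying \eqref{eq:sign} twice shows that this product has positive trace. So the boundary is $P_1P_2P_3$, and its trace is
\[
f=\lambda_{12}\lambda_{23}\lambda_{31}-\lambda_{12}^2-\lambda_{23}^2-\lambda_{31}^2+2.
\]
Choose $\lambda=\lambda(l)$ so that $f(\lambda,\lambda,\lambda)=\lambda^3-3\lambda^2+2$ equals $\tau-4$.

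We claim that in $R(\lambda,\lambda,\lambda)$ every closed geodesic other than the boundary and the two-syllable words has trace at least $\tau+\lambda^2$. For words with four or more syllables this follows from the bound $(\lambda/C)^q$. For three syllables we use \eqref{eq:three}. If $|abd|\geq2$, the trace is at least $2(\lambda^3-3\lambda^2)-2$. If $|abd|=1$, then $ab+bd+da$ is $3$ or $-1$, and the trace is at least $\lambda^3-\lambda^2-2$ except for $P_1P_2P_3$ and its inverse. This proves the claim. Near the base structure $R(\lambda(l_0),\lambda(l_0),\lambda(l_0))$, the lengths of these geodesics thus exceed $l_0$ by a fixed positive amount, and they play no role in (3).

Set
\[
x_0=f(\lambda,\lambda,\lambda),\qquad x_1=f(\lambda,\lambda+h,\lambda),\qquad x_2=f(\lambda,\lambda+h,\lambda+h).
\]
For small $h$ we have $\tau-4=x_0<x_1<x_2$. We take
\begin{align*}
(U_1,\dots,U_4)&=\bigl(R(\lambda,\lambda+h,\lambda),\ R(\lambda,\lambda,\lambda+h),\ Q(x_0),\ Q(x_2)\bigr),\\
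(V_1,\dots,V_4)&=\bigl(R(\lambda,\lambda,\lambda),\ R(\lambda,\lambda+h,\lambda+h),\ Q(x_1),\ Q(x_1)\bigr).
\end{align*}
The length of a two-syllable word in $R$ depends on only one of the three parameters. Each parameter takes the same two values on $U_1,U_2$ as on $V_1,V_2$, so these words contribute nothing to $m_U-m_V$. The four boundary curves are simple and have traces $x_0,x_1,x_1,x_2$ on both sides, so they contribute nothing either. There remain the figure-eight curves in the discs with two cusps. Their traces are $\tau$ and $x_2+4$ on the side of $U$, and $x_1+4$, twice, on the side of $V$. This proves (3). All the traces that occur are at least $\lambda^2-2$, which is of order $\tau^{2/3}$. This proves (2).
\end{proof}

\section{The Cantor family of isospectral surfaces}\label{s:cantor}

We can now prove the following statement, which contains Theorems \ref{th:simple} and \ref{th:k}.

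\begin{theorem}\label{th:main}
Let $\Sigma$ be a surface of infinite type and let $k\geq 1$, with $k=1$ in Case (C). Let $S_0\subset\Sigma$ be an admissible subsurface with a hyperbolic metric, and let $\epsilon>0$. There are complete hyperbolic metrics $X_\sigma$ of the first kind on $\Sigma$, for $\sigma\in\{0,1\}^{\mathbb N}$, all extending the metric of $S_0$, such that:
\begin{enumerate}
\item the $X_\sigma$ have discrete length spectrum and are $k$-isospectral;
\item any two of them are $\epsilon$-close, and $\sigma\mapsto X_\sigma$ is continuous for the Teichm\"uller metric;
\item no two of them are isometric.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mu$ be the least length of a non-simple closed geodesic of $S_0$. Let $O$ be the finite set of self-intersection points of the non-simple closed geodesics of length $\mu$, and fix $o\in O$. For a metric $Y$ extending that of $S_0$, let $\mathcal P(Y)$ be the set of lengths of geodesic loops based at points of $O$. On a surface of finite type this set is closed and discrete. We take $r$, $l_*$ and $c$ from Proposition \ref{prop:correct}, and we increase $l_*$ so that $\sqrt{l_*}/2>\mu$.

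We construct an exhaustion $S_0\subset S_1\subset\cdots$ by admissible subsurfaces, numbers $L_n$, and on each $S_n$ a family $\mathcal Y_n$ of metrics indexed by the binary words of length $\lceil n/2\rceil$. The metrics in $\mathcal Y_n$ will agree on $\partial S_n$. We call the one indexed by $0\cdots0$ the \emph{reference metric}. We start with the given metric on $S_0$ and with $L_0=l_*$.

Given $\mathcal Y_n$, we measure the disagreement of the spectra by
\[
\Delta_n(t,j)=\max_{Y\in\mathcal Y_n}m_Y(t,j)-\min_{Y\in\mathcal Y_n}m_Y(t,j).
\]
We let $l_n$ be the least $t<L_n$ such that $\Delta_n(t,j)>0$ for some $j$. If there is no such $t$, we set $l_n=L_n$.

At Step $n$ we choose $L_n\geq L_{n-1}+1$, larger than all the numbers that have been \emph{recorded} at earlier steps. We choose $S_n$ by Lemma \ref{lem:topology}, so that it contains the $n$-th member of a fixed compact exhaustion of $\Sigma$. We then apply Proposition \ref{prop:extend} with $L=L_n$, taking for $x$ a point of $\partial S_{n-1}$ nearest to $o$ in the reference metric. The rest of the step depends on the parity of $n$.

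\medskip
\noindent\textbf{Odd steps.}
We take $T=\emptyset$. Each $Y\in\mathcal Y_{n-1}$ extends to a metric $Y^0$ on $S_n$. Let $Y^s$ be obtained from $Y^0$ by a twist of amount $s$ along a fixed boundary curve $\gamma$ of $S_{n-1}$. We realize the twist by changing the metric only in a half-collar of $\gamma$ outside $S_{n-1}$, in the same way for every $Y$.

Choose a homotopy class of loops at $o$ whose free homotopy class crosses $\gamma$ essentially. The length $u_Y(s)$ of its geodesic loop in $Y^s$ is real-analytic in $s$ and tends to infinity with $s$, so it is not constant. Since $\mathcal P(Y^0)$ is discrete, we have $u_Y(s)\notin\mathcal P(Y^0)$ for all small $s\neq0$. We fix such an $s$, valid for all $Y$, and so small that $Y^0$ and $Y^s$ are $(\epsilon/n)$-close. The family $\mathcal Y_n$ consists of the metrics $Y^0$ and $Y^s$, whose indices are that of $Y$ followed by $0$ and by $1$. We record the numbers $u_Y(s)$.

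\medskip
\noindent\textbf{Even steps.}
We take for $T$ a union of $r$ copies of $W$. Set $l=l_{n-1}$, and choose $j$ with $\Delta_{n-1}(l,j)>0$ if there is one; otherwise choose any $j$. Let $U,V$ be given by Proposition \ref{prop:correct}. We extend $Y\in\mathcal Y_{n-1}$ by putting on $T$ the metric $V$ if $m_Y(l,j)$ is maximal among the members of $\mathcal Y_{n-1}$, and the metric $U$ otherwise. The indices are unchanged.

\medskip
We now show that $l_n\to\infty$. By Proposition \ref{prop:extend}, an odd step does not change any multiplicity at lengths less than $L_n$. Consider an even step, and note that $l+c(l)<L_n$. At lengths less than $l+c(l)$, this step adds $m_V$ to every $m_Y$, and it adds one more unit at $(l,j)$ to those $m_Y$ which were not maximal there. In this range of lengths, $\Delta$ is therefore unchanged, except that $\Delta(l,j)$ decreases by one if it was positive. It follows that the sequence $l_n$ is non-decreasing. In particular $l_n\geq l_*$, as the construction requires.

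Suppose that $l_n$ converges to a finite limit $\Lambda$. Let $c_0>0$ be a lower bound for $c$ on $[l_*,\Lambda]$. For all large $n$ we have $L_{n-1}>\Lambda$ and $l_{n-1}+c_0>\Lambda$. The sum
\[
\sum_{t\leq\Lambda}\ \sum_{j=0}^k\Delta_n(t,j)
\]
is a non-negative integer, because $\mathcal Y_n$ is a finite family of surfaces of finite type. For large $n$, it is unchanged by the odd steps, and it decreases by one at each even step, since $l_{n-1}<L_{n-1}$ is then a length at which the spectra differ. This is impossible. Hence $l_n\to\infty$.

For $\sigma\in\{0,1\}^{\mathbb N}$, let $X_\sigma$ be the union of the metrics indexed by the initial segments of $\sigma$. On $S_n\setminus S_{n-1}$, any two of these metrics are $\eta_n$-close, where $\eta_n=\epsilon/n$ for $n$ odd and $\eta_n=\epsilon/l_{n-1}$ for $n$ even. We have $\eta_n\leq\epsilon$ and $\eta_n\to0$. If $\sigma$ and $\sigma'$ have the same first $q$ terms, then $X_\sigma$ and $X_{\sigma'}$ agree on $S_{2q}$. This proves (2). The metric $X_{00\cdots}$ is complete by Lemma \ref{lem:complete}, and the others are bi-Lipschitz to it, so they are complete too. They are of the first kind because they are exhausted by subsurfaces of finite type with geodesic boundary.

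Every closed geodesic of $X_\sigma$ lies in some $S_n$. If it does not lie in $S_{n-1}$, its length is at least $\min(L_n,\sqrt{l_{n-1}}/2)$. This bound tends to infinity, so the length spectrum is discrete. For given $(t,j)$, the multiplicity $m_{X_\sigma}(t,j)$ is that of $S_n$ for all large $n$, and this does not depend on $\sigma$ once $l_n>t$. This proves (1).

The same bound shows that all closed geodesics not contained in $S_0$ are longer than $\mu$. Hence $O$ is the set of self-intersection points of the shortest non-simple closed geodesics of $X_\sigma$, and $\mathcal P(X_\sigma)$ is an isometry invariant. Suppose that $\sigma$ and $\sigma'$ first differ in the term introduced at the odd step $n$, where they extend $Y\in\mathcal Y_{n-1}$ by $Y^0$ and by $Y^s$ respectively. The number $u_Y(s)$ belongs to $\mathcal P(X_{\sigma'})$ and not to $\mathcal P(Y^0)$. Since it was recorded, every geodesic loop of $X_\sigma$ based in $O$ which leaves $S_n$ is longer than $u_Y(s)$, by Proposition \ref{prop:extend}. Thus $u_Y(s)\notin\mathcal P(X_\sigma)$. This proves (3).
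\end{proof}

The map $\sigma\mapsto X_\sigma$ is continuous and injective, so its image is a Cantor set in $\mathcal T_{qc}(X_{00\cdots})$, of diameter at most $\epsilon$. This completes the proof of Theorems \ref{th:simple} and \ref{th:k}.

\section{The case of non-homeomorphic surfaces}\label{s:topology}

The even steps of the preceding construction do not require the members of the family to have the same underlying surface.

\begin{proof}[Proof of Theorem \ref{th:topology}]
Each $\Sigma^i$ falls under Case (A) or Case (B). We take the $r$, $l_*$ and $c$ that Proposition \ref{prop:correct} gives for both cases, with $\epsilon=1$. By Lemma \ref{lem:strips}, we can choose in each $\Sigma^i$ an admissible subsurface $S_0^i$ with a hyperbolic metric in which all closed geodesics, including the boundary curves, have length at least $l_*$. Let $\mathcal Y_0$ be the family of these $p$ surfaces, let $L_0=l_*$, and define $\Delta_n$ and $l_n$ as before.

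At every step we proceed as in an even step, with $L_n=L_{n-1}+1$. Lemma \ref{lem:topology} and Proposition \ref{prop:extend} are applied separately to each $\Sigma^i$, with its own model surface $W$ and with its own boundary point nearest to a fixed basepoint. We attach $V$ to the members whose multiplicity at $(l,j)$ is maximal, and $U$ to the others.

By the last assertion of Proposition \ref{prop:correct}, the effect on the multiplicities at lengths less than $l+c(l)$ is the same as in the proof of Theorem \ref{th:main}. The argument given there shows that $l_n\to\infty$, and that the $p$ limit surfaces have discrete length spectrum and are $k$-isospectral. Each of them is complete and of the first kind by Lemma \ref{lem:complete}.
\end{proof}

\end{document}
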